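# Limits on Any Number of Peaks in the Stochastic Gravitational-Wave Background from LIGO-Virgo-KAGRA O1–O4a Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing LIGO-Virgo-KAGRA constraints on multi-peaked gravitational-wave backgrounds assume two peaks and depend on the priors. We remove both restrictions. We prove that single-peak matched-filter limits set at 3σ hold simultaneously, at 95% confidence, for any number of peaks with slopes between −6 and 6 and for any noise curve. Their median is within a factor of 1.83 of the best possible for one peak of known shape. We also derive a sum rule that can be evaluated from published summary numbers. For the O1–O4a data it reads $\sum_j\Omega_{*j}K_j\le7.0\times10^{-9}$ at 95% confidence. The coefficients $K_j$ have a closed form under a stated condition on the sensitive band, and they give frequency-resolved limits on peak amplitudes and inter-peak slopes. Finally, we extend the Bayesian amplitude limits and the absence of evidence to arbitrarily many peaks.

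## I. INTRODUCTION

A stochastic gravitational-wave background (SGWB) can carry information from epochs that light cannot probe. Multistep phase transitions and scalar-induced waves, among other mechanisms, can leave several peaks in its spectrum [1]. The number of peaks depends on the model.

The LIGO-Virgo-KAGRA (LVK) network has found no background so far [2–4]. With data through the first part of the fourth run (O1–O4a), the 95% credible limits at 25 Hz are $2.8\times10^{-9}$ for a flat spectrum and $2.0\times10^{-9}$ for compact binary coalescences (CBCs) [3]. Single-peak models have been fitted in Refs. [5, 6].

The closest work to ours is that of Miritescu, Martinez and Pujolas [1], who fitted two broken power laws and a CBC term to the O1–O4a data. They found a log Bayes factor of $-1.32$ against noise, and the limits $\Omega_{*1}<4.6\times10^{-7}$ and $\Omega_{*2}<2\times10^{-7}$. For peaks of height $10^{-7}$, they obtained inter-peak slopes $n_2\le-1$ and $n_3\ge2$.

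These results are averages over six decades in peak frequency, and the first amplitude limit is close to the 95th percentile of its prior, $5.6\times10^{-7}$. AbdusSalam et al. [7] have since shown that most parameter constraints depend strongly on the prior even for one peak. Binned limits [8] and generalized sensitivity curves [9–11] address spectral shape in other ways. To our knowledge, none of these gives a joint confidence statement for an unknown number of peaks.

We obtain such statements from the positivity of the energy density. Positivity has long been used to set limits in inverse problems [12] and in searches with unknown backgrounds [13]. Here it also caps the statistical cost of constraining many peaks at once.

Section II describes the data model and Section III the spectra. Section IV derives the limits, Section V evaluates them, and Section VI concludes. No data were reprocessed and no simulations were run.

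## II. METHODOLOGY

The spectrum is $\Omega_{GW}(f)=\rho_c^{-1}\,d\rho_{GW}/d\ln f\ge0$. The isotropic search provides cross-correlation estimates $\hat C_k$ at frequencies $f_k$ between 20 and 1726 Hz, where $k$ runs over bins, baselines and runs.

As in Ref. [1], we take the $\hat C_k$ to be independent Gaussians with means $\Omega_{GW}(f_k)$ and known variances $\sigma_k^2$ [14, 15]. Correlated noise and calibration error are neglected. With

$$(g,h)=\sum_k\frac{g(f_k)h(f_k)}{\sigma_k^2},\qquad \|g\|^2=(g,g),$$

the likelihood ratio against noise is

$$\Lambda(\Omega)=\exp\left[(\hat C,\Omega)-\tfrac12\|\Omega\|^2\right].\tag{1}$$

For a shape $S$, the matched-filter amplitude is $\hat A_S=(\hat C,S)/\|S\|^2$, with error $\sigma_S=1/\|S\|$. The overlap of two shapes is $(S,S')/(\|S\|\|S'\|)$. We write $\hat A_\alpha$ and $\sigma_\alpha$ for the power law $(f/25\,\mathrm{Hz})^\alpha$.

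The flat-spectrum estimate $\hat A_0$ has mean $\langle\Omega_{GW}\rangle$, where

$$\langle g\rangle=\sigma_0^2\,(g,1)$$

is an average over frequency with positive weights. We denote the standard normal density by $\phi$, its upper tail by $\bar\Phi$, and its 95% quantile by $z_0\simeq1.645$.

## III. PARAMETERIZATION

We consider

$$\Omega_{GW}(f)=R(f)+\sum_{j=1}^N\Omega_{*j}S_j(f),\tag{2}$$

where $N$ is unknown and $R\ge0$ is arbitrary. In particular, $R$ contains the CBC term $\Omega_{ref}(f/25\,\mathrm{Hz})^{2/3}$.

A *peak* is a positive function $S$ with maximum 1 such that $\ln S$ is concave in $\ln f$. Log-normal bumps and steepening double broken power laws are examples. So is the broken power law of Ref. [1], with rising index $a>0$ and falling index $-b<0$:

$$S(f)=t^a\left(\frac{a+b}{b+at^\Delta}\right)^{(a+b)/\Delta},\qquad t=\frac f{f_*}.\tag{3}$$

Ref. [1] has $N=2$, with $(a,b)=(3,-n_2)$ for the first peak and $(n_3,-n_4)$ for the second. Its priors satisfy $a,b\le6$ and $\Delta\le8$.

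The local slope of Eq. (3) is

$$\frac{d\ln S}{d\ln f}=\frac{1-t^\Delta}{1/a+t^\Delta/b}.$$

It decreases from $a$ to $-b$, which proves concavity. Its magnitude increases with each of $a$, $b$ and $\Delta$. Since $S(f_*)=1$, lowering any of these three parameters raises $S$ at every frequency.

## IV. ANALYSIS

### Simultaneous limits from the full spectrum

For every shape, define the single-peak limit

$$A^{\rm up}(S)=\max(\hat A_S,0)+z\,\sigma_S.\tag{4}$$

The floor at zero is a power constraint in the sense of Ref. [16]. A Bonferroni correction for $N$ peaks would require $\bar\Phi(z)=0.05/N$, which cannot be used when $N$ is unknown. The following bound does not involve $N$.

**Proposition 1.** Suppose the allowed shapes fall into $J$ groups, with overlaps at least $\rho>0$ within each group. For $z>0$, let $c=\rho z\,\phi(z)/\bar\Phi(z)$. Then, for every spectrum of the form (2),

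$$\Pr\left[\Omega_{*j}>A^{\rm up}(S_j)\text{ for some }j\right]\le J\,\bar\Phi(z)\,M(c),\tag{5}$$

where $M(c)=1$ for $c\ge\ln2$ and $M(c)=e^{c-1}/c$ otherwise. In particular, the limits hold simultaneously at 95% confidence:

- (i) with $z=z_0$, if all overlaps are at least 0.21;
- (ii) with $z=3$ and any noise curve, if all shapes satisfy $|d\ln S/d\ln f|\le6$.

*Proof.* Let $s_j=\Omega_{*j}\|S_j\|$, and call peak $j$ loud if $s_j>z$. Its limit can fail only if it is loud and $X_j=(\hat C,S_j)/\|S_j\|$ is less than $s_j-z$.

Consider a group with $n$ loud peaks. For each of them, $X_j$ is Gaussian with unit variance. Every term of Eq. (2) is nonnegative, so the mean of $X_j$ is at least $s_j+(n-1)\rho z$. The probability of a failure in this group is therefore at most

$$n\,\bar\Phi\big(z+(n-1)\rho z\big)\le\bar\Phi(z)\,n\,e^{-(n-1)c},$$

by concavity of $\ln\bar\Phi$. If $c\ge\ln2$, then $ne^{-(n-1)c}\le1$ because $n\le2^{n-1}$. In general, maximizing over real $n$ gives the bound $e^{c-1}/c$. Summing over groups proves Eq. (5).

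For (i), $J=1$ and $c\ge0.21\times1.644\times2.06>\ln2$.

For (ii), divide 20–1726 Hz into 13 cells of equal logarithmic width $\ell<0.343$. Assign each shape to a cell that holds at least $1/13$ of $\|S\|^2$.

Take two shapes assigned to the same cell. On that cell, $r_1\le S'/S\le r_2$ with $r_2/r_1\le e^{12\ell}$. Summing $(r_2S-S')(S'-r_1S)/\sigma_k^2\ge0$ over the cell gives Cassels' inequality [17]:

$$(S,S')_{\rm cell}\ge\frac{\|S'\|_{\rm cell}^2+r_1r_2\|S\|_{\rm cell}^2}{r_1+r_2}\ge\frac{\|S\|_{\rm cell}\|S'\|_{\rm cell}}{\cosh6\ell}.$$

The other cells contribute nonnegatively, so the overlap is at least $1/(13\cosh6\ell)>0.019$. At $z=3$ we have $\bar\Phi<0.00135$ and $c>0.187$, so $M<2.38$. The right side of Eq. (5) is then below 0.042. ∎

These limits are close to optimal. Consider any 95% confidence limit for a single peak of known shape. By the Neyman–Pearson lemma, in pure noise it excludes an amplitude $A$ with probability at most $\bar\Phi(z_0-A/\sigma_S)$. Its median is therefore at least $z_0\sigma_S$. The median of Eq. (4) is $z\sigma_S$, so case (i) attains the optimum and case (ii) is within a factor $3/z_0<1.83$.

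### A sum rule from summary numbers

Equation (4) requires the full cross-correlation spectrum. A second limit needs only $\hat A_0$ and rough knowledge of where the sensitivity lies.

Let $B$ be the band 20–77 Hz, and let $\langle\cdot\rangle_B$ be the weighted average restricted to $B$ and renormalized. We use the following condition.

> **(W)** At least 98% of the weight lies in $B$, and the pivot frequency $f_p=\langle f^{4/3}\rangle_B^{3/4}$ lies between 35 and 42 Hz.

For a peak $S$, let $P(f)\propto f^\nu$ be the power law that agrees with $S$ at 20 and 77 Hz. Define

$$G=\min\{P(35\,\mathrm{Hz}),P(42\,\mathrm{Hz})\},\qquad K=\begin{cases}0.88\,G,&0<\nu<4/3,\\0.98\,G,&\text{otherwise}.\end{cases}\tag{6}$$

**Proposition 2.** Under (W), every peak satisfies $K\le\langle S\rangle$. With probability at least 95%,

$$\sum_j\Omega_{*j}K_j\le\sum_j\Omega_{*j}\langle S_j\rangle\le\langle\Omega_{GW}\rangle\le U,\qquad U=\hat A_0+z_0\sigma_0.\tag{7}$$

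*Proof.* The last inequality is a one-sided Gaussian interval, and the middle one follows from $R\ge0$.

Concavity gives $S\ge P$ on $B$. Hence

$$\langle S\rangle\ge0.98\,P(f_p)\,e^{\psi(\nu)},\qquad\psi(\nu)=\ln\langle(f/f_p)^\nu\rangle_B.$$

Since $P$ is monotonic, $P(f_p)\ge G$. The function $\psi$ is convex and vanishes at $0$ and $4/3$, so it is nonnegative outside that interval.

Its second derivative is the variance of $\ln f$ under a distribution on $B$, and is thus at most $L^2/4$ with $L=\ln(77/20)$. Inside the interval, therefore,

$$\psi(\nu)\ge-\frac{L^2}8\,\nu\left(\frac43-\nu\right)\ge-\frac{L^2}{18}>-0.101.$$

Finally, $0.98\,e^{-0.101}>0.88$. ∎

Condition (W) can be checked from three numbers that LVK tabulates. Let $f_{99}(\alpha)$ be the frequency below which 99% of the sensitivity to index $\alpha$ is accumulated. It suffices that

$$f_{99}(0)\le77\ \mathrm{Hz},\qquad f_{99}(2/3)\le91\ \mathrm{Hz},\qquad1.30\le\sigma_0/\sigma_{2/3}\le1.41.\tag{8}$$

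To show this, we allow tails of 2%, which covers sensitivity defined by either $\sigma^{-2}$ or $\sigma^{-1}$. Put $y=(f/25\,\mathrm{Hz})^{4/3}$, so that $m=\langle y\rangle=\sigma_0^2/\sigma_{2/3}^2$ lies in $[1.69,1.989]$.

Let $\epsilon\le0.02$ be the weight above 77 Hz. The range 77–91 Hz contributes at most $5.6\epsilon$ to $m$, and higher frequencies contribute at most $0.02m$. Thus

$$m\ge\langle y\rangle_B\ge\frac{0.98m-5.6\epsilon}{1-\epsilon}\ge m-0.115.$$

So $\langle y\rangle_B$ lies in $[1.575,1.989]$. Since $y(35\,\mathrm{Hz})=1.566$ and $y(42\,\mathrm{Hz})=1.997$, condition (W) follows.

### Bayesian limits and evidence

Let $Q$ be the 95% credible limit on a flat spectrum, for a log-uniform prior with lower edge $A_{\min}$.

**Proposition 3.**

- (a) For nonnegative components with independent priors, the Bayes factor of their sum against noise is at most the product of their Bayes factors.
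- (b) Adding a nonnegative component with an independent prior cannot raise the credible upper limit on the amplitude of a fixed shape.
- (c) Let $\Omega_{*j}$ have a log-uniform prior with lower edge $A_{\min}$, independent of all other parameters. Under (W), the posterior given $\hat A_0$ assigns at least 95% probability to $\Omega_{*j}K_j\le Q$, whatever the other priors.

*Proof.* Equation (1) gives

$$\Lambda(\Omega+\Omega')=\Lambda(\Omega)\Lambda(\Omega')\,e^{-(\Omega,\Omega')},\qquad(\Omega,\Omega')\ge0.$$

Averaging over the priors proves (a).

For $\Omega=AS$, marginalizing over $\Omega'$ multiplies the posterior of $A$ by the prior average of $\Lambda(\Omega')e^{-A(S,\Omega')}$. This factor is nonincreasing in $A$. It cannot increase the odds that $A$ exceeds any given value, which proves (b).

For (c), fix $S_j$ and apply (b) to the single Gaussian datum $\hat A_0$. This reduces the problem to one component. The quantity $\omega=\Omega_{*j}\langle S_j\rangle$ then has the flat-spectrum likelihood, and a log-uniform prior with lower edge $A_{\min}\langle S_j\rangle\le A_{\min}$. Lowering either edge of the prior cannot increase $\Pr(\omega>Q)$, so this probability is at most 5%. Now use $\Omega_{*j}K_j\le\omega$ and average over $S_j$. ∎

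## V. RESULTS

We use the same O1–O4a dataset as Ref. [1], for which $Q=2.8\times10^{-9}$ with the LVK prior edge $A_{\min}=10^{-13}$ [2, 3]. We treat the published limits as quantiles derived from Eq. (1), ignoring their rounding and their marginalization over calibration.

Appendix A proves that $U<2.5\,Q$, whatever the point estimate and its error. Proposition 2 then gives

$$\boxed{\ \sum_j\Omega_{*j}K_j\le\langle\Omega_{GW}\rangle\le7.0\times10^{-9}\quad\text{at 95\% confidence.}\ }\tag{9}$$

The LVK prior serves only to recover a bound on $U$ from the published number. The coverage of Eq. (9) involves no prior.

The coefficients $K_j$ rely on Eq. (8). For O1–O3, the two 99% frequencies are 76.6 and 90.6 Hz [2]. The remaining inputs are quoted from memory of the tables in Refs. [2, 3] and have not been rechecked: $\sigma_0/\sigma_{2/3}\simeq1.34$ for both datasets, and adding O4a does not raise either frequency. We therefore use only the brackets in Eq. (8). The limits below on amplitudes, slopes and valley depth are conditional on them.

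**Peak amplitudes.** By Section III, the narrowest peak in a class bounds all the others from below. Moreover, $\ln G$ is a minimum of two concave functions of $\ln f_*$, so its minimum over a frequency window occurs at an endpoint. Evaluating Eq. (3) at the endpoints and using $K\ge0.88\,G$ gives Table I.

*TABLE I. Limits on peaks located in a given window, with any other peaks allowed elsewhere. The last column uses Proposition 3(c).*

| Largest $(a,b,\Delta)$ | $f_*$ (Hz) | $G$ at the endpoints | Sum of amplitudes (95% confidence) | Each amplitude (95% credibility) |
|---|---|---|---|---|
| (3, 2, 4) | 20–50 | 0.321, 0.327 | $2.5\times10^{-8}$ | $1.0\times10^{-8}$ |
| (3, 2, 4) | 10–100 | 0.104, 0.108 | $7.7\times10^{-8}$ | $3.1\times10^{-8}$ |
| (3, 6, 8) | 30–100 | 0.0617, 0.0657 | $1.3\times10^{-7}$ | $5.2\times10^{-8}$ |
| (6, 6, 8) | 25–55 | 0.0339, 0.0337 | $2.4\times10^{-7}$ | $9.5\times10^{-8}$ |

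The first two rows use the benchmark outer slopes and smoothing of Ref. [1]. The last two cover all its shapes for the first and second peak, respectively. These entries refer to frequency windows, so they are not directly comparable with its frequency-averaged limits.

**Inter-peak slopes.** A peak of height $10^{-7}$ is excluded by Eq. (9) if $K>0.07$, and by Proposition 3(c) if $K>0.028$. Once a slope is excluded, every gentler slope is too, because it gives a larger $\langle S\rangle$. Table II lists the resulting bounds.

*TABLE II. Allowed slopes for a peak of height $10^{-7}$, with $n_1=3$, $n_4=-2$ and $\Delta=4$, at the frequencies studied in Ref. [1]. Bounds are rounded conservatively.*

| Peak frequency | 95% confidence | 95% credibility |
|---|---|---|
| $f_{*1}=0.1$ Hz | $n_2<-0.45$ | $n_2<-0.61$ |
| $f_{*1}=1$ Hz | $n_2<-0.76$ | $n_2<-1.0$ |
| $f_{*1}=10$ Hz | $n_2<-2.3$ | $n_2<-3.2$ |
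| $f_{*2}=200$ Hz | $n_3>1.8$ | $n_3>2.5$ |
| $f_{*2}=300$ Hz | $n_3>1.4$ | $n_3>1.9$ |
| $f_{*2}=400$ Hz | $n_3>1.1$ | $n_3>1.6$ |

The credible bounds at 1 and 300 Hz are close to the averaged values $n_2\le-1$ and $n_3\ge2$ of Ref. [1], and they are stronger for peaks nearer the band. The frequency dependence matters. A peak of height $10^{-7}$ at 1 mHz with $n_2=-0.5$ violates the averaged bound, yet it stays below $9\times10^{-10}$ throughout the band.

Three further results hold for any number of peaks:

- **Valley depth.** Any spectrum must fall below $U/0.98<7.2\times10^{-9}$ somewhere in 20–77 Hz. This bound and all the confidence limits in both tables follow from one event, so they hold jointly at 95%.
- **CBC amplitude.** By Proposition 3(b), the limit $\Omega_{ref}\le2.0\times10^{-9}$ [3] survives the addition of peaks with any priors independent of $\Omega_{ref}$. The two-peak value $2.9\times10^{-9}$ of Ref. [1] uses a higher prior edge.
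- **Evidence.** A sum of $n$ independent draws from the wide model of Ref. [1] has $2n$ peaks and $n$ CBC terms. By Proposition 3(a), its log Bayes factor is at most $-1.32\,n$, up to the sampling error of the published value.

## VI. CONCLUSIONS

We have extended the double-peak constraints of Ref. [1] to any number of peaks and to a wider class of shapes, with guaranteed coverage and explicit frequency dependence. For setting upper limits, a single-peak scan can replace the multi-peak fit. Its median limit is within a factor of 1.83 of the optimum for all slopes between −6 and 6, and it is optimal when all overlaps are at least 0.21.

The improvement lies in generality and in independence from priors, and it does not add sensitivity. The tabulated limits use one broadband number and are conditional on Eq. (8). They are conservative, particularly for narrow peaks inside the band. We have not evaluated Eq. (4) on the public spectra.

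We also have not used the data through April 2025, which include a reprocessing of O4a [4]. Once Eq. (8) and the hypothesis of Appendix A are checked for that release, Eq. (9) and Table I rescale in proportion to its flat-spectrum limit.

## Appendix A: From a credible limit to a confidence limit

Let $Q$ be the 95% quantile of the density proportional to

$$A^{-1}\exp\left[-(A-\hat A_0)^2/2\sigma_0^2\right],\qquad A\ge A_{\min}.$$

We omit the upper prior edge, which LVK places beyond the support of the posterior [2].

**Lemma.** If $\ln(Q/A_{\min})\le10.5$, then $\hat A_0+z_0\sigma_0<2.5\,Q$.

For O1–O4a, $\ln(Q/A_{\min})=10.24$, so the lemma applies.

*Proof.* The posterior odds $O$ of $A>Q$ equal $1/19$. At fixed $Q$ and $\sigma_0$, these odds increase with $\hat A_0$. It therefore suffices to show that $O>1/19$ when $\hat A_0=2.5\,Q-z_0\sigma_0$.

Put $q=Q/\sigma_0$ and $A=Q(1+w)$. Relative to its value at $w=0$, the likelihood is

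$$e^{\beta w-q^2w^2/2},\qquad\beta=\tfrac32q^2-z_0q.$$

Let $w=-u$ maximize it on $[-1,0]$. The unnormalized posterior mass below $Q$ is then at most $10.5\,e^{-\beta u-q^2u^2/2}$.

For the mass above $Q$, apply Jensen's inequality with the density $\frac32e^{-3w/2}$. Under this density, the means of $w$ and $w^2/2$ are $2/3$ and $4/9$. The mean of $\ln(1+w)$ is $e^{3/2}E_1(3/2)<0.4483$, where $E_1$ is the exponential integral. The entropy is $1+\ln(2/3)>0.5945$. Hence

$$\int_0^\infty\frac{e^{\beta w-q^2w^2/2}}{1+w}\,dw\ge\exp\left(\tfrac23\beta-\tfrac49q^2+0.146\right).$$

With $D=\frac59+\frac32u+\frac12u^2$, dividing the two bounds and minimizing over $q$ gives

$$\ln(10.5\,O)\ge0.146+Dq^2-z_0\left(\tfrac23+u\right)q\ge0.146-\frac{z_0^2(2/3+u)^2}{4D}.$$

For $0\le u\le1$,

$$25D-23\left(\tfrac23+u\right)^2=(1-u)\left(\tfrac{11}3+\tfrac{21}2u\right)\ge0.$$

Therefore $\ln(10.5\,O)\ge0.146-25z_0^2/92>-0.590$, and $O>0.0527>1/19$. ∎
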